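\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\def\eps{\varepsilon}
\def\cF{\mathcal F}
\def\cK{\mathcal K}

\begin{document}

\title{Tight cycles in subgraphs of random hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Allen, Parczyk and Pfenninger asked whether w.h.p.\ every spanning subgraph of the random $3$-graph $G^{(3)}(n,p)$ with minimum vertex degree at least $(5/9+\gamma)p\binom n2$ has a tight Hamilton cycle. We show that the answer is no, but that for all $p\ge C/n$ every such subgraph has a tight cycle missing only $O(1/p+\log n)$ vertices. For $p\le 1/\log n$ this is best possible up to a constant factor.

The main tool is a depth first search argument for tight paths which works when the codegrees are merely large constants. It also shows that if $pn\to\infty$, then w.h.p.\ every $2$-colouring of $G^{(k)}(n,p)$ has a monochromatic tight cycle on $(k/(k+1)-o(1))n$ vertices. The constant $k/(k+1)$ is optimal.
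\end{abstract}

\maketitle

\section{Introduction}

Extremal theorems about long paths and cycles often remain true when the complete graph is replaced by a very sparse random graph. Lee and Sudakov \cite{LS} proved Dirac's theorem relative to $G(n,p)$ for $p\ge C\log n/n$. Letzter \cite{Let} proved that when $pn\to\infty$, w.h.p.\ every $2$-colouring of $G(n,p)$ has a monochromatic path on $(2/3-o(1))n$ vertices. We study such questions for hypergraphs.

A \emph{tight path} (or \emph{tight cycle}) in a $k$-uniform hypergraph, or $k$-graph, is a linear (or cyclic) sequence of distinct vertices in which any $k$ consecutive vertices form an edge. We write $\delta_d(H)$ for the minimum, over all sets of $d$ vertices, of the number of edges of $H$ containing the set. In the random $k$-graph $G^{(k)}(n,p)$, each $k$-set is an edge independently with probability $p$.

Allen, Parczyk and Pfenninger \cite{APP} showed that for $p\ge n^{-1+\gamma}$, w.h.p.\ every spanning $H\subseteq G^{(k)}(n,p)$ with $\delta_{k-1}(H)\ge(1/2+2\gamma)pn$ has a tight Hamilton cycle. Reiher, R\"odl, Ruci\'nski, Schacht and Szemer\'edi \cite{RRRSS} proved that $\delta_1(H)\ge(5/9+\gamma)\binom n2$ forces a tight Hamilton cycle in a large $3$-graph. In view of this, the authors of \cite{APP} asked whether, for $k=3$, their hypothesis can be replaced by $\delta_1(H)\ge(5/9+\gamma)p\binom n2$. The analogous problem for loose cycles is studied in \cite{AKLMS,PT}. Our main result gives a negative answer, and shows how far from spanning the longest cycle can be.

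\begin{thm}\label{thm_main}
For every $0<\gamma<4/9$ there are $c,C>0$ such that the following statements hold w.h.p.\ for $G=G^{(3)}(n,p)$.
\begin{enumerate}[\rm(i)]
\item If $p\ge C/n$, then every spanning $H\subseteq G$ with $\delta_1(H)\ge(5/9+\gamma)p\binom n2$ has a tight cycle that misses at most $C(1/p+\log n)$ vertices.
\item If $1/n\le p\le c$, then there is a spanning $H\subseteq G$ with $\delta_1(H)\ge(1-\gamma)p\binom n2$ in which every tight cycle misses at least $\lfloor c/p\rfloor$ vertices.
\end{enumerate}
\end{thm}

So the worst-case number of missed vertices is $\Theta(1/p)$ throughout the range $C/n\le p\le1/\log n$. The constant $5/9$ cannot be lowered, as is shown by the edges meeting a fixed set of slightly fewer than $n/3$ vertices. A similar phenomenon is known for triangle factors in random graphs \cite{BLS,HLS}, and the construction for (ii) adapts an idea from \cite{HLS}.

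To prove (ii), take $c=\gamma/30$ and fix a set $B$ of $\lfloor c/p\rfloor\le cn$ vertices. Let $F$ be the graph of pairs outside $B$ which form an edge of $G$ with some vertex of $B$. Let $H$ consist of the edges of $G$ with exactly one vertex in $B$, and the edges of $G$ that avoid $B$ and contain no pair of $F$. Pairs lie in $F$ independently with probability at most $c$, so w.h.p.\ $F$ has maximum degree at most $3cn$. Then each vertex outside $B$ lies in at least $\binom n2-6cn^2$ triples that avoid $B$ and contain no pair of $F$, and these triples are present in $G$ independently of $F$. Each vertex of $B$ lies in at least $\binom n2-cn^2$ triples with no other vertex in $B$. Chernoff's bound now gives the required minimum degree. If $x,y,z,v$ are consecutive on a tight cycle of $H$ and $v\in B$, then $yz\in F$, and hence $x\in B$. Thus a tight cycle either avoids $B$ or has at most $3|B|$ vertices. In both cases it misses at least $|B|$ vertices.

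The tools developed for (i) work in every uniformity, and they transfer other results to the density $p=C/n$.

\begin{thm}\label{thm_ramsey}
Let $k\ge3$, $r\ge2$ and $\alpha,\eps>0$. Suppose that for all large $t$, every $r$-colouring of $K_t^{(k)}$ has a monochromatic tight path on at least $\alpha t$ vertices. Then there is $C$ such that for $p\ge C/n$, w.h.p.\ every $r$-colouring of $G^{(k)}(n,p)$ has a monochromatic tight cycle on at least $(\alpha-\eps)n$ vertices.
\end{thm}

Pfenninger \cite{Pf}, extending the case $k=3$ from \cite{HLPRRS}, showed that the $2$-colour Ramsey number of the $k$-uniform tight path on $n$ vertices is $(1+o(1))(k+1)n/k$. Hence for $r=2$ we obtain a cycle on $(k/(k+1)-\eps)n$ vertices, and no larger constant is possible even for $p=1$. A random analogue for loose cycles was proved by Bennett, DeBiasio, Dudek and English \cite{BDDE}. We know of no earlier one for tight cycles.

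For $1\le d<k$, let $\mu_{k,d}$ be the infimum of those $\mu$ for which $\delta_d(H)\ge\mu\binom n{k-d}$ forces a tight Hamilton cycle in all large $n$-vertex $k$-graphs $H$.

\begin{thm}\label{thm_degree}
For $k\ge3$, $1\le d<k$ and $\gamma,\eps>0$ there is $C$ such that for $p\ge C/n$, w.h.p.\ every spanning $H\subseteq G^{(k)}(n,p)$ with $\delta_d(H)\ge(\mu_{k,d}+\gamma)p\binom n{k-d}$ has a tight cycle on at least $(1-\eps)n$ vertices.
\end{thm}

We follow the strategy of \cite{Let}, a sparse form of \L uczak's connected matching method \cite{Lu}: prove a robust statement about dense graphs, transfer it by regularity, and produce the long paths by depth first search. The search, used for Ramsey problems in \cite{BKS,DP,Pok}, ends with a set of dead vertices having no edges to the unexplored ones. For tight paths one has to search among $(k-1)$-tuples, and then a dead tuple may have edges to unexplored tuples, because the vertex needed to use such an edge was on the path at the time. Cooley et al.\ \cite{CGHKSZ} analysed a search of this kind in $G^{(k)}(n,p)$ itself by exposing edges as they go, which is not possible in an adversarial subgraph. Instead, we take a union bound over all search forests. A forest contained in the random hypergraph carries only $O(n^{k-1}\log(pn))$ bits of information, which is much less than the number of edges.

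Section \ref{sec_dense} contains the results on dense hypergraphs, and Section \ref{sec_reg} the regularity tools. In Section \ref{sec_paths} we find long paths and connect them. The three theorems are proved in Section \ref{sec_random}, and Section \ref{sec_conc} lists some open problems. Throughout, $k\ge3$ is fixed and all constants may depend on it. We write $a\ll b$ if $a$ is sufficiently small in terms of $b$. The Chernoff, Hoeffding, McDiarmid and Janson inequalities are used in the forms given in \cite[Chapter 2]{JLR}.

\section{Tight components in dense hypergraphs}\label{sec_dense}

Let $V$ be a set of $m$ vertices. A \emph{tuple} is a sequence of $k-1$ distinct vertices. An \emph{arc} of a $k$-graph $D$ is an ordering $x=(x_1,\dots,x_k)$ of an edge, and $\vec D$ is the set of arcs. The arc $x$ goes from its \emph{tail} $(x_1,\dots,x_{k-1})$ to its \emph{head} $(x_2,\dots,x_k)$. Its \emph{faces} are the tails of its $k$ cyclic rotations, and these rotations form a directed cycle through the faces. For a set $K$ of tuples, $D_K$ is the set of arcs of $D$ with all faces in $K$. By the Loomis--Whitney inequality,
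\begin{equation}\label{eq_LW}
|D_K|\le|K|^{k/(k-1)}.
\end{equation}

We say that $K$ is \emph{$\varphi$-connected} in $D$ if $|K|\ge\varphi m^{k-1}$ and, for every partition $K=Y\cup Y'$, at least $\varphi m\min\{|Y|,|Y'|\}$ arcs of $D_K$ go from $Y$ to $Y'$. Reversing every tuple of $K$ preserves this property.

\begin{lem}\label{lem_parts}
For every $\eps>0$ there is $\varphi>0$ such that every $k$-graph $D$ has a family $\cK$ of disjoint $\varphi$-connected sets for which all but at most $\eps m^k$ arcs lie in $\bigcup_{K\in\cK}D_K$.
\end{lem}

\begin{proof}
Start with all tuples in one part. While some part $K$ of size at least $\varphi m^{k-1}$ has a partition $Y\cup Y'$ violating the definition, split it. An arc of $D_K$ with faces on both sides has a rotation going from $Y$ to $Y'$, so at most $k\varphi m\min\{|Y|,|Y'|\}$ arcs are lost. Each tuple is on the smaller side at most $1+\log_2(1/\varphi)$ times. At the end, discard the parts of size less than $\varphi m^{k-1}$. By \eqref{eq_LW} this loses at most $\varphi^{1/(k-1)}m^k$ arcs. The total loss is at most $\big(k\varphi(1+\log_2(1/\varphi))+\varphi^{1/(k-1)}\big)m^k\le\eps m^k$ for small $\varphi$.
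\end{proof}

A \emph{walk of length $L$} in $D_K$ is a sequence of $L+k-1$ vertices in which any $k$ consecutive terms form an arc of $D_K$. Its \emph{inner vertices} are the terms other than the first $k-1$ and the last $k-1$. A \emph{$\rho$-random} subset of a set contains each element independently with probability $\rho$.

\begin{lem}\label{lem_walks}
For $\varphi,\beta,\rho>0$ there are $L_0,\lambda>0$ such that the following holds for large $m$. Let $K$ be $\varphi$-connected in $D$ and let $Z$ be a $\rho$-random subset of $V$. With probability at least $1-m^{-2}$, for all $S,T\subseteq K$ of size at least $\beta m^{k-1}$ there is $L\le L_0$ such that $D_K$ has at least $\lambda m^{L+k-1}$ walks of length $L$ from $S$ to $T$ with all inner vertices in $Z$.
\end{lem}

\begin{proof}
Put $a=\varphi\beta/4$, $L_0=\lceil1/a\rceil$ and $S_0=S$. Obtain $S_{i+1}$ from $S_i$ by adding every tuple which is the head of at least $am$ arcs of $D_K$ with tail in $S_i$. If $|K\setminus S_i|\ge\beta m^{k-1}/2$, then at least $2am^k$ arcs of $D_K$ leave $S_i$, so at least $am^{k-1}$ tuples are added. Hence $|K\setminus S_{L_0}|<\beta m^{k-1}/2$.

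Give a walk of length $j$ the weight $m^{-j}$. By induction, the walks of length at most $i$ from $S$ to a given tuple of $S_i$ have total weight at least $a^i$. So for some $L\le L_0$ there are at least $\lambda_0m^{L+k-1}$ walks of length $L$ from $S$ to $T$, where $\lambda_0=a^{L_0}\beta/(2L_0+2)$.

Let $\lambda=\rho^{L_0}\lambda_0/2$. Fix two tuples and a length $L\le L_0$ with $q=L-k+1\ge1$, and let $W$ be the number of walks of this length between them. The number of these with inner vertices in $Z$ has mean at least $\rho^{L_0}W$, and one vertex affects it by at most $qm^{q-1}$. By McDiarmid's inequality it is at least $\rho^{L_0}W-\lambda m^q$ with probability $1-e^{-\Omega(m)}$. Take a union bound over the tuples and $L$, and sum over $S\times T$. Walks with $q\le0$ have no inner vertices.
\end{proof}

For $w\colon V\to[0,1]$, the \emph{weight} of a set or an arc is the sum of $w$ over its vertices. The next lemma is essentially due to Cooley and Mycroft \cite{CM}, and its last step comes from \cite{AFHRRS}. We include a proof because we need a version for ordered pairs.

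\begin{lem}\label{lem_59}
Let $1/N\ll\gamma$ and let $J$ be a $3$-graph on $N$ vertices with $\delta_1(J)\ge(5/9+\gamma)N^2/2$. Then the digraph $\vec J$ has a connected component $K^*$ with at least $2N^2/3$ tuples, such that $w(V(J))\ge N/3$ whenever all arcs of $J_{K^*}$ have weight at least $1$.
\end{lem}

\begin{proof}
Let $C_v$ be the largest component of the link graph of $v$, and let it have $x_vN$ vertices. The squares of the relative sizes of the components sum to more than $5/9$, so $x_v>2/3$. Moreover,
\begin{equation}\label{eq_link}
\frac{2e(C_v)}{N^2}\ge\frac59+\gamma-(1-x_v)^2\ge\gamma+\max\Big\{\frac49,\ \frac{x_v^2}2,\ \frac{2x_v}3-\frac19\Big\}.
\end{equation}
In particular $C_v$ is not bipartite. By the Erd\H os--Gallai theorem \cite{EG}, a graph on $h\ge2s+1$ vertices with no matching of size $s+1$ has at most $\max\{\binom{2s+1}2,\binom s2+s(h-s)\}$ edges. So \eqref{eq_link} shows that $C_v$ has a matching of size $\lceil N/3\rceil$.

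Any $C_u$ and $C_v$ share an edge. Otherwise, writing $a=1-x_u$ and $b=1-x_v$, we would have
\[
\tfrac{10}9-a^2-b^2<(1-a)^2+(1-b)^2-(1-a-b)^2=1-2ab,
\]
so $|a-b|>1/3$, which is impossible.

If $yz\in E(C_v)$, then $(v,y)$, $(y,z)$, $(z,v)$ is a directed cycle in $\vec J$. As $C_v$ is connected and not bipartite, all tuples $(v,y)$ and $(y,v)$ with $y\in V(C_v)$, and all tuples $(y,z)$ with $yz\in E(C_v)$, lie in one component. By the previous paragraph this component $K^*$ does not depend on $v$. It contains at least $\sum_vx_vN\ge2N^2/3$ tuples.

Finally, let $v$ minimise $w$. We may assume $w(v)<1/3$. A matching of size $s=\lceil N/3\rceil$ in $C_v$ gives $w(V(J))\ge s(1-w(v))+(N-2s)w(v)\ge N/3$.
\end{proof}

\begin{cor}\label{cor_59}
Let $1/m\ll\eps\ll\eta\ll\gamma$. Let $D$ be a $3$-graph in which all but $\eps m$ vertices have degree at least $(5/9+\gamma)m^2/2$. Let $\cK$ be a family of disjoint sets of tuples such that all but $\eps m^3$ arcs lie in $\bigcup_{K\in\cK}D_K$. Then some $K\in\cK$ has $|K|\ge0.66m^2$. Moreover, if $|B|\ge(1-\eta)m$ and all but $\eps m^3$ arcs of $D_K$ inside $B$ have weight at least $1$, then $w(V)\ge|B|/3-3\sqrt\eps\,m$.
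\end{cor}

\begin{proof}
Mark every edge with an ordering outside $\bigcup_{K\in\cK}D_K$. For the second statement, also mark the edges of the exceptional arcs of $D_K$. For the first, take $B=V$. Remove from $B$ the $\eps m$ exceptional vertices, and the at most $6\sqrt\eps\,m$ vertices lying in more than $\sqrt\eps\,m^2$ marked edges. The unmarked edges on the remaining $N\ge|B|-7\sqrt\eps\,m$ vertices form a $3$-graph $J$ with $\delta_1(J)\ge(5/9+\gamma/2)N^2/2$.

The component $K^*$ from Lemma \ref{lem_59} lies in one member of $\cK$, which therefore has size at least $0.66m^2$. Only one member is this large, so it is the same in both statements, and $w(V)\ge N/3$.
\end{proof}

\section{Regularity and dense models}\label{sec_reg}

Let $\Omega$ be the set of sequences of $k$ distinct vertices of $V$. A \emph{box} is a set of the form $\{x\in\Omega:\text{the $i$th face of $x$ is in $Y_i$ for all $i\in[k]$}\}$, where $Y_1,\dots,Y_k$ are sets of tuples. Each face omits one coordinate, so boxes are closed under permuting coordinates, as well as under intersection. Conditions on the tail, on the head or on single vertices define boxes. There are at most $2^{km^{k-1}}$ boxes.

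Let $\cF$ be a set of arcs with distinct heads. From any tuple $\sigma$ we can follow $\cF$ backwards in at most one way. We say that $(\sigma,z)\in\Omega$ is \emph{$\ell$-blocked by $\cF$} if $z$ occurs in a tuple reached from $\sigma$ in this way within $\ell$ steps. At most $\ell m^{k-1}$ elements of $\Omega$ are $\ell$-blocked.

Given $p$, a $k$-graph $G$ on $V$ is \emph{$\xi$-typical} if $pm\ge1/\xi$ and the following hold.
\begin{enumerate}[(T1)]
\item Every box $Q$ satisfies $\big||\vec G\cap Q|-p|Q|\big|\le\xi pm^k$.
\item For every $\cF\subseteq\vec G$ with distinct heads and every $\ell\le m$, at most $2k!(\ell/m+\xi)pm^k$ arcs of $G$ are $\ell$-blocked by $\cF$.
\end{enumerate}
Note that then $m\ge1/\xi$, so $m$ is large when $\xi$ is small.

\begin{lem}\label{lem_typical}
For every $\xi>0$ there is $C$ such that w.h.p.\ every set of $m\ge C(1/p+\log n)$ vertices of $G^{(k)}(n,p)$ induces a $\xi$-typical $k$-graph.
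\end{lem}

\begin{proof}
Fix such a set, and let $G$ be the induced $k$-graph. For a box $Q$, the variable $|\vec G\cap Q|$ has mean $p|Q|$ and is a sum of independent variables with values in $[0,k!]$. By Chernoff's bound and $pm\ge C$, (T1) fails with probability at most $2^{km^{k-1}}e^{-\Omega(\xi^2pm^k)}=e^{-\Omega(\xi^2pm^k)}$.

For (T2), let $E$ be the set of edges underlying $\cF$, so that $|E|\le m^{k-1}$. The sum of $\Pr(E\subseteq G)$ over all possible $E$ is at most
\[
\sum_{j\le m^{k-1}}\frac{(pm^k)^j}{j!}\le(epm)^{m^{k-1}}.
\]
Given $E$, there are at most $m2^{k!m^{k-1}}$ choices for $\cF$ and $\ell$. These determine the at most $\ell m^{k-1}$ sets of $k$ vertices which have a blocked ordering. The number $X$ of such sets that are in $G\setminus E$ is binomial, and independent of the event $E\subseteq G$. A binomial variable satisfies $\Pr(X\ge2\mathbb EX+y)\le2^{-y}$, and we take $y=\xi pm^k$. If $X<2\mathbb EX+y$, then the number of blocked arcs is at most
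\[
k!\big(m^{k-1}+2p\ell m^{k-1}+\xi pm^k\big)\le2k!(\ell/m+\xi)pm^k.
\]
So (T2) fails with probability at most $m(2^{k!}epm)^{m^{k-1}}2^{-\xi pm^k}\le2^{-\xi pm^k/2}$, as $pm\ge C$.

Since $pm^k\ge Cm^2\ge C^2m\log n$, we may sum these bounds over all vertex sets.
\end{proof}

We call a $k$-graph $D$ a \emph{$\xi$-model} of $H$ if $\big||\vec H\cap Q|/p-|\vec D\cap Q|\big|\le\xi m^k$ for every box $Q$. In place of the sparse regularity lemma we use a coloured version of the dense model theorem of Green and Tao \cite{GT}. The proof is that of Gowers \cite{Gow} and of Reingold, Trevisan, Tulsiani and Vadhan \cite{RTTV}.

\begin{lem}\label{lem_model}
For all $r$ and $\xi>0$ there is $\xi'>0$ such that, for every partition $H_1,\dots,H_r$ of a $\xi'$-typical $k$-graph $G$, there is a partition $D_1,\dots,D_r$ of the complete $k$-graph on $V$ in which each $D_i$ is a $\xi$-model of $H_i$.
\end{lem}

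\begin{proof}
Write $\langle f,g\rangle=m^{-k}\sum_{x\in\Omega}f(x)g(x)$, $f_i=1_{\vec H_i}/p$ and $\nu=\sum_if_i$. We claim that there are functions $g_i\ge0$ with $\sum_ig_i=1$ such that $|\langle f_i-g_i,1_Q\rangle|\le\xi/2$ for all $i$ and all boxes $Q$.

If not, the minimax theorem gives functions $\psi_i$, each a linear combination of indicators of boxes with coefficients of total absolute value at most $1$, such that $\sum_i\langle f_i-g_i,\psi_i\rangle>\xi/2$ for every choice of the $g_i$. Taking $g_i(x)=1$ for an index $i$ maximising $\psi_i(x)$ yields $\langle\nu-1,\max_i\psi_i\rangle>\xi/2$. Choose a polynomial $P$ within $\xi/10$ of the maximum function on $[-1,1]^r$. As boxes are closed under intersection, (T1) gives $|\langle\nu-1,P(\psi_1,\dots,\psi_r)\rangle|\le A\xi'$ with $A=A(\xi,r)$. Hence $\xi/2<A\xi'+(2+\xi')\xi/10$, which is false for small $\xi'$.

By averaging over permutations of the coordinates, we may assume that the $g_i$ are symmetric. Place each $k$-set $e$ in $D_i$ with probability $g_i(e)$, independently. By Hoeffding's inequality and a union bound over the boxes, some outcome has the required property.
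\end{proof}

We also need the weak regularity lemma for dense hypergraphs \cite{Chu}. The \emph{density} of disjoint sets $V_1,\dots,V_k$ is the number of edges with one vertex in each, divided by $\prod_i|V_i|$. The sets are \emph{$\eps$-regular} if passing to any subsets $A_i\subseteq V_i$ with $|A_i|\ge\eps|V_i|$ changes the density by at most $\eps$.

\begin{thm}\label{thm_weak}
For every $\eps>0$ there is $s_1$ such that every large $k$-graph on $m$ vertices has a vertex partition $V_0,\dots,V_s$, with $1/\eps\le s\le s_1$, $|V_0|\le\eps m$ and $|V_1|=\dots=|V_s|$, in which all but at most $\eps s^k$ of the $k$-sets of clusters $V_1,\dots,V_s$ are $\eps$-regular.
\end{thm}

\section{Long paths in typical hypergraphs}\label{sec_paths}

In this section $G$ is a $\xi$-typical $k$-graph on $V$, $H\subseteq G$, and $D$ is a $\xi$-model of $H$. We begin with the depth first search.

\begin{lem}\label{lem_dfs}
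Let $\delta>0$, $c=\delta/(8k\cdot k!)$ and $\xi\ll\delta$. If $E\subseteq\vec G$ is closed under rotation and $|E|\ge\delta pm^k$, then there is a tight path on at least $cm$ vertices with all its arcs in $E$.
\end{lem}

\begin{proof}
Suppose not. During the following algorithm each tuple is unexplored, active or dead, and the active tuples are the consecutive tuples of a tight path $P$. Initially all tuples are unexplored. If $P$ is empty, we activate any unexplored tuple. Otherwise, let $\sigma$ be the last tuple of $P$. If there is an arc $(\sigma,z)\in E$ with $z\notin V(P)$ whose head is unexplored, we append $z$ to $P$ and record this arc. If there is none, $\sigma$ dies and we backtrack. We stop when all tuples are dead.

The set $\cF$ of recorded arcs has distinct heads. An arc of $E$ whose head is unexplored when its tail dies has its last vertex on $P$ at that moment. It is therefore $\lfloor cm\rfloor$-blocked by $\cF$.

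Choose $t=t(\delta)$ with $4t^{-1/(k-1)}\le\delta/4$. List the tuples in order of death, and cut the list into non-empty intervals $Z_1,\dots,Z_t$ of size at most $2m^{k-1}/t$. Consider an arc of $E$ from $Z_i$ to $Z_j$ with $i<j$. When the last tuple of $Z_i$ dies, the head of this arc is unexplored or active. In the first case the arc is blocked. In the second, its head belongs to a fixed set of at most $tm$ tuples, namely those active at one of these $t$ moments. By (T1) and (T2), there are at most
\[
\big(2k!(c+\xi)+t/m+\xi\big)pm^k
\]
such arcs, for all $i<j$ together. Every arc of $E$ with faces in different intervals has a rotation of this kind. By \eqref{eq_LW} and (T1), at most $(4t^{-1/(k-1)}+t\xi)pm^k$ arcs have all their faces in one interval. Altogether $|E|\le(\delta/2+O_\delta(\xi))pm^k$, a contradiction.
\end{proof}

Repeated use of Lemma \ref{lem_dfs} turns a fractional matching into a bounded number of paths.

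\begin{lem}\label{lem_cover}
For every $\eps>0$ there is $M$ such that the following holds if $\xi\ll\eps$. For every set $K$ of tuples there are $w\colon V\to[0,1]$ and at most $M$ disjoint tight paths in $H$, each with at least $2k$ vertices and with all its tuples in $K$, such that
\begin{enumerate}[\rm(i)]
\item all but at most $\eps m^k$ arcs of $D_K$ have weight at least $1$;
\item the paths cover at least $kw(V)-\eps m$ vertices.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Theorem \ref{thm_weak}, with parameter $\eps'\ll\eps$, to the $k$-graph of edges having an ordering in $D_K$. Let $h$ be the size of the clusters. Let $\mathcal R$ be the $k$-graph on the clusters whose edges are the $\eps'$-regular $k$-sets of density at least $2\eps'$. Take a maximum fractional matching $f$ and a minimum fractional vertex cover of $\mathcal R$. Let $w(v)$ be the weight that the cover gives to the cluster of $v$, with $w=0$ on $V_0$. By duality $w(V)=h\sum_ef(e)$. All but $O(\eps')m^k$ arcs of $D_K$ lie across an edge of $\mathcal R$, which gives (i).

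Let $e\in\mathcal R$ and take a subset of size at least $\eps'h$ in each cluster of $e$. For some ordering $A_1,\dots,A_k$ of these subsets, $D_K$ has at least $\eps'(\eps'h)^k/k!$ arcs in $A_1\times\dots\times A_k$. As $D$ is a model of $H$, the set $H_K$ has at least $\delta pm^k$ arcs in this product, where $\delta=\delta(\eps',s_1)>0$. Apply Lemma \ref{lem_dfs} to these arcs and their rotations. We obtain a tight path with all tuples in $K$ and with exactly $a=\lfloor cm/k\rfloor$ vertices in each $A_i$. Here $c=c(\eps)>0$, and we may assume $c\le\eps'/s_1^k$.

For each $e\in\mathcal R$ in turn, choose $\lfloor(1-\eps')f(e)h/a\rfloor$ such paths among the vertices not yet used. This is possible because at least $\eps'h$ vertices of every cluster always remain unused. There are at most $M=\lceil2/c\rceil$ paths, and they cover at least $kw(V)-\eps'm-s^kka\ge kw(V)-\eps m$ vertices.
\end{proof}

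For disjoint tuples $\sigma$ and $\tau$, we say that $\sigma$ is \emph{joined to $\tau$ through $R$} if $H$ has a tight path that starts with $\sigma$, ends with $\tau$ and has all its other vertices in $R$.

\begin{lem}\label{lem_connect}
Let $\xi\ll\eps,\varphi,1/M$ and $\rho=\eps/(4kM)$, and let $K$ be $\varphi$-connected in $D$. Let $R_1,\dots,R_M$ be disjoint sets, each of which is a $\rho$-random subset of $V$. With probability at least $1-1/m$, we have $|\bigcup_jR_j|\le\eps m$, and there is $K'\subseteq K$ with $|K\setminus K'|\le\eps m^{k-1}$ such that
\begin{enumerate}[\rm(i)]
\item no tuple of $K'$ meets $\bigcup_jR_j$;
\item if $\sigma,\tau\in K'$ are disjoint, then $\sigma$ is joined to $\tau$ through $R_j$, for every $j$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\beta\ll\rho,\varphi$. Take $L_0$ and $\lambda$ from Lemma \ref{lem_walks} for $\varphi,\beta,\rho/3$, and let $\xi\ll\theta\ll\lambda,1/L_0$. Fix $R=R_j$ and split it randomly into three $(\rho/3)$-random sets $R^0,R^1,R^2$. With probability $1-O(m^{-2})$ the following hold. First, $|R|\le2\rho m$. Second, the conclusion of Lemma \ref{lem_walks} holds for each of the three sets, both for $K$ and for its reversal. Third, by McDiarmid's inequality, each of the three sets contains at least $3\beta m^{k-1}$ tuples of $K$. Assume all this.

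We first transfer the walks to $H$. Let $S,T\subseteq K$ have size at least $\beta m^{k-1}$, and consider the walks of length $L$ given by Lemma \ref{lem_walks} for one of the three sets. Suppose that the $i$th arc of each of these walks has its last vertex in a set $Z_i$. Let $Y_0,\dots,Y_L$ be sets of tuples with $S\subseteq Y_0$ and $T\cap Y_L=\emptyset$. For each walk there is an $i$ such that its $i$th arc goes from $Y_{i-1}$ to $K\setminus Y_i$. A given arc is the $i$th arc of at most $m^{L-1}$ walks. So for some $i$ there are at least $\lambda m^k/L_0$ such arcs in $D$. As $D$ is a model of $H$, for this $i$,
\begin{equation}\label{eq_leave}
\text{$H$ has at least $\tfrac{\lambda}{2L_0}pm^k$ arcs from $Y_{i-1}$ to $K\setminus Y_i$ with last vertex in $Z_i$.}
\end{equation}

For $\sigma\in K$, let $S(\sigma)$ be the set of tuples of $K$ which end a tight path of $H$ that starts with $\sigma$ and continues in $R^1$. Call $\sigma$ \emph{poor} if $|S(\sigma)|<\beta m^{k-1}$.

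\begin{claim}\label{cl_poor}
Fewer than $\beta m^{k-1}$ tuples are poor.
\end{claim}

\begin{proof}
Suppose otherwise. We grow sets $Y$ and $Y'$, both initially empty. While $|Y|<\beta m^{k-1}$, choose a poor $\sigma\notin Y$ and run a breadth first search from it, as follows. Let $W_0=\{\sigma\}$. Let $W_{i+1}$ consist of the tuples in $K\setminus(Y\cup W_0\cup\dots\cup W_i)$ which are heads of arcs $(\sigma',z)$ of $H$ such that $\sigma'\in W_i$, $z\in R^1$, and $z$ is not on the search path from $\sigma$ to $\sigma'$. For each new tuple, choose one such arc to define its search path. Stop at the first $i$ with $|W_{i+1}|\le\theta|W_0\cup\dots\cup W_i|$. Add $W_0\cup\dots\cup W_i$ to $Y$, and add $W_{i+1}$ to $Y'$.

Each search has depth at most $2k\theta^{-1}\log m\le\theta m$. It adds fewer than $\beta m^{k-1}$ tuples to $Y$, because $\sigma$ is poor. So in the end $\beta m^{k-1}\le|Y|\le2\beta m^{k-1}$ and $|Y'|\le\theta m^{k-1}$.

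Let $\cF$ consist of the chosen arcs of the tuples that were added to $Y$; these have distinct heads. An arc of $H$ from $Y$ to $K\setminus Y$ with last vertex in $R^1$ either has its head in $Y'$ or is $\lfloor\theta m\rfloor$-blocked by $\cF$. By (T1) and (T2) there are at most $(2k!+1)(\theta+\xi)pm^k$ such arcs. This contradicts \eqref{eq_leave}, applied with $S=Y$, with $T$ the set of tuples of $K\setminus Y$ inside $R^1$, and with $Y_i=Y$ and $Z_i=R^1$ for all $i$.
\end{proof}

Symmetrically, let $T(\tau)$ be the set of tuples of $K$ which start a tight path of $H$ that ends with $\tau$ and has its other vertices in $R^2$. By Claim \ref{cl_poor} for the reversal of $K$, fewer than $\beta m^{k-1}$ tuples $\tau\in K$ have $|T(\tau)|<\beta m^{k-1}$.

Now let $\sigma,\tau\in K$ be disjoint from each other and from $R$, and suppose that $S=S(\sigma)$ and $T=T(\tau)$ both have size at least $\beta m^{k-1}$. Consider the walks from $S$ to $T$ with inner vertices in $R^0$. The tuples of $S$ lie in $\sigma\cup R^1$ and those of $T$ lie in $\tau\cup R^2$, so $L\ge k-1$. Put $Z_i=R^0$ for $i\le L-k+1$, and $Z_i=\tau\cup R^2$ for larger $i$. Let $Y_i$ be the set of last tuples of tight paths in $H$ that consist of a tuple of $S$ followed by one vertex from each of $Z_1,\dots,Z_i$, in this order.

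Fix one such path for each tuple of $Y_{i-1}$. An arc counted in \eqref{eq_leave} must have its last vertex on the path fixed for its tail. So there are at most $(L_0+k)m^{k-1}$ such arcs, and \eqref{eq_leave} fails for every $i$ because $pm\ge1/\xi$. Hence $Y_L$ meets $T$. Concatenating a path in $\sigma\cup R^1$, a path with inner vertices in $R^0$ and a path in $\tau\cup R^2$, we join $\sigma$ to $\tau$ through $R$.

To obtain $K'$, remove from $K$ the at most $2\beta m^{k-1}$ exceptional tuples for each $j$, and the at most $2kM\rho m^{k-1}=\eps m^{k-1}/2$ tuples meeting $\bigcup_jR_j$.
\end{proof}

\section{Tight cycles in random hypergraphs}\label{sec_random}

We start with Theorems \ref{thm_ramsey} and \ref{thm_degree}. Both follow from the next lemma, which lets us apply a theorem about dense hypergraphs without knowing anything about its proof.

\begin{lem}\label{lem_sample}
Let $\xi\ll1/t\ll\eps$, let $G$ be $\xi$-typical, and let $D$ be a $\xi$-model of $H\subseteq G$. Suppose that $H$ has no tight cycle on more than $\alpha m$ vertices, where $\alpha\ge0$. Choose $y_1,\dots,y_t\in V$ independently and uniformly. With probability at least $1-\eps$, they are distinct and span no tight path of $D$ on more than $(\alpha+\eps)t$ vertices.
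\end{lem}

\begin{proof}
Apply Lemma \ref{lem_parts} with $\eps_1=\eps/(10t^k)$ to obtain $\varphi$ and $\cK$, so that $|\cK|\le1/\varphi$. Let $\eps_2=\eps_1\varphi$ and take $M$ from Lemma \ref{lem_cover} for $\eps_2$. For each $K\in\cK$, apply Lemma \ref{lem_connect} with $\eps_2/k$ and $M$, and then apply Lemma \ref{lem_cover} to $K'$, obtaining a weighting $w_K$ and some paths. Joining these paths cyclically through $R_1,R_2,\dots$ gives a tight cycle in $H$. Therefore $kw_K(V)\le(\alpha+\eps_2)m$, which also holds if there are no paths.

Call an arc of $D$ \emph{good} if, for some $K\in\cK$, it lies in $D_K$ and has $w_K$-weight at least $1$. At most $\eps_1m^k+2\eps_2m^k/\varphi=3\eps_1m^k$ arcs are not good. So with probability at least $1-\eps/2$, the $y_i$ are distinct and span only good arcs.

Fix a sequence of $k-1$ indices and condition on the corresponding vertices. If they form a tuple of some $K\in\cK$, then by Hoeffding's inequality
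\begin{equation}\label{eq_sample}
\sum_iw_K(y_i)\le(\alpha+\eps/2)t/k+k
\end{equation}
fails with probability at most $\exp(-\eps^2t/(8k^2))$. There are at most $t^{k-1}$ such sequences. So with probability at least $1-\eps/2$, \eqref{eq_sample} holds for every $K$ that has a tuple in the sample.

Suppose both events hold, and consider a tight path of $D$ on $h\ge k$ sampled vertices. Consecutive arcs share a tuple, so all its arcs lie in the same $D_K$. The path contains $\lfloor h/k\rfloor$ disjoint edges, each of weight at least $1$. By \eqref{eq_sample}, $h\le(\alpha+\eps)t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_ramsey}]
We may assume $\eps<\alpha$. Let $1/C\ll\xi\ll1/t\ll\eps,1/r$, with $t$ large enough for the hypothesis. By Lemmas \ref{lem_typical} and \ref{lem_model}, w.h.p.\ $G^{(k)}(n,p)$ is $\xi$-typical, and the colour classes of every $r$-colouring of it have $\xi$-models which partition $K_n^{(k)}$. Suppose that no colour class has a tight cycle on more than $(\alpha-\eps)n$ vertices. Apply Lemma \ref{lem_sample} to each class, with $\eps/(2r)$ in place of $\eps$. We find $t$ vertices on which the models form an $r$-colouring of $K_t^{(k)}$ with no monochromatic tight path on at least $\alpha t$ vertices. This is a contradiction.
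\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_degree}]
Write $\mu=\mu_{k,d}$, assume $\eps<1/2$, and let $1/C\ll\xi\ll1/t\ll\eps,\gamma$. As before, w.h.p.\ $G^{(k)}(n,p)$ is $\xi$-typical and every subgraph $H$ has a $\xi$-model $D$. Let $B$ be the set of sequences of $d$ distinct vertices which start fewer than $(\mu+\gamma/2)n^{k-d}$ arcs of $D$. Comparing $H$ and $D$ on the box of sequences that start in $B$ gives $|B|\le3\xi n^d/\gamma$.

With probability at least $0.9$, a sample of $t$ vertices has no repetitions and contains no member of $B$. By McDiarmid's inequality, with probability at least $0.9$ every $d$-sequence of the sample outside $B$ starts at least $(\mu+\gamma/4)t^{k-d}$ arcs of $D$ within the sample. When both events hold, the sample spans a tight Hamilton cycle in $D$, by the definition of $\mu$. By Lemma \ref{lem_sample} with $\eps/2$, this is impossible if $H$ has no tight cycle on more than $(1-\eps)n$ vertices.
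\end{proof}

For Theorem \ref{thm_main} we apply our lemmas to a shrinking sequence of random vertex sets, as in the method of iterative absorption (see \cite{BGKLMO}). What is left uncovered at one scale is handed to the next. We can continue down to size about $1/p+\log n$ because Lemma \ref{lem_typical} holds for all vertex sets.

\begin{proof}[Proof of Theorem \ref{thm_main}]
Part (ii) was proved in the introduction. For (i), let $k=3$ and choose
\[
1/C\ll1/C_0\ll\xi'\ll\xi\ll\varphi,1/M\ll\eps\ll\eta\ll\gamma,
\]
where $\varphi$ and $M$ are given by Lemmas \ref{lem_parts} and \ref{lem_cover} for $\eps$. W.h.p., every set of at least $C_0(1/p+\log n)$ vertices of $G$ induces a $\xi'$-typical $3$-graph, and every pair of vertices lies in at most $\Delta=2pn+10\log n$ edges. Fix such a $G$, and let $H\subseteq G$ satisfy the degree condition.

Put $m_i=\eta^in$, and let $s$ be the largest integer with $m_s\ge2C_0(1/p+\log n)$. Then $s\ge1$ and $2m_s\le C(1/p+\log n)$. We shall reveal sets $V(G)=U_0\supseteq U_1\supseteq\dots\supseteq U_s$ one at a time, where $U_{i+1}$ is an $\eta$-random subset of $U_i$.

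\begin{claim}\label{cl_vortex}
With probability $1-o(1)$, for all $i\le s$ we have $(1-\eta)m_i\le|U_i|\le(1+\eta)m_i$, and the link in $H$ of every vertex has at least $(5/9+\gamma/2)pm_i^2/2$ edges inside $U_i$.
\end{claim}

\begin{proof}
The set $U_i$ is $\eta^i$-random, so the size bounds follow from Chernoff's inequality. A link has maximum degree at most $\Delta$. By Janson's inequality, the bound on a given link fails with probability at most $\exp\big(-\Omega(\gamma^2pm_i^2/(1+\eta^i\Delta))\big)$. Since $pm_i\ge1$, the exponent has order at least $\gamma^2\min\{m_i,n/\log n\}$. So the probability is at most $n^{-3}$, and a union bound completes the proof.
\end{proof}

For $1\le i\le s$ we construct a tight path $P_i$ in $H$, a partition $V_i,X_i,X_i'$ of the vertices outside $P_i$, and a set $S_i$ of tuples inside $U_i$, with the following properties.
\begin{enumerate}[(a)]
\item $U_i\subseteq V_i$, $|V_i\setminus U_i|\le\eta m_i$ and $|X_i|,|X_i'|\le\eta^3m_i$.
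\item $|S_i|\ge0.6m_i^2$. For every $\sigma\in S_i$, the last tuple of $P_i$ is joined to $\sigma$ through $X_i$, and $\sigma$ is joined to the first tuple of $P_i$ through $X_i'$.
\end{enumerate}
This suffices. Indeed, by (b) any $\sigma\in S_s$ closes $P_s$ into a tight cycle, and by (a) this cycle misses at most $2m_s$ vertices.

We start with $V_0=U_0$ and with $P_0,X_0,X_0'$ empty. Suppose that stage $i<s$ is complete and that $U_i$ satisfies the conclusion of Claim \ref{cl_vortex}. Put $m=|V_i|$, so that $(1-\eta)m_i\le m\le(1+2\eta)m_i$. Then $G[V_i]$ is $\xi'$-typical and $\delta_1(H[V_i])\ge(5/9+\gamma/3)pm^2/2$.

Let $D$ be a $\xi$-model of $H[V_i]$, given by Lemma \ref{lem_model}. At most $12\xi m/\gamma$ vertices have degree less than $(5/9+\gamma/4)m^2/2$ in $D$, as we see by comparing $H$ and $D$ on the box of sequences starting at these vertices. Apply Lemma \ref{lem_parts} to $D$. Then apply Corollary \ref{cor_59}, with $4\eps$, $3\eta$ and $\gamma/4$ in place of $\eps$, $\eta$ and $\gamma$. We obtain a $\varphi$-connected set $K$ with $|K|\ge0.66m^2$. At least $0.65m_i^2$ of its tuples lie inside $U_i$.

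Only now do we reveal $U_{i+1}$. At the same time we choose sets $R_1,\dots,R_{M+2}$, where $\rho=\eps/(12(M+2))$, as follows. Independently, each vertex of $V_i$ is placed in at most one of these $M+3$ sets. It goes to each $R_j$ with probability $\rho$ and, if it lies in $U_i$, to $U_{i+1}$ with probability $\eta$. With probability at least $1-2/m$, the conclusion of Lemma \ref{lem_connect} holds and, by McDiarmid's inequality, $|U_{i+1}|\le2\eta m$ and at least $0.62m_{i+1}^2$ tuples of $K$ lie inside $U_{i+1}$. Assume this, and let $K'$ be given by Lemma \ref{lem_connect}.

If $i\ge1$, then $|S_i\cap K'|\ge0.2m^2$. So we can choose disjoint tuples $\sigma,\tau\in S_i\cap K'$ that avoid $U_{i+1}$. Using (b), extend $P_i$ through $X_i$ and $X_i'$ to a path which starts with $\tau$ and ends with $\sigma$. If $i=0$, we skip this step.

Let $B$ be obtained from $V_i$ by removing $U_{i+1}$, the sets $R_j$, and the vertices of $\sigma$ and $\tau$. Then $|B|\ge(1-3\eta)m$. Apply Lemma \ref{lem_cover} to the set of tuples of $K'$ inside $B$. At most $3\eps m^3$ arcs have a face in $K\setminus K'$, so the resulting $w$ gives weight at least $1$ to all but $4\eps m^3$ arcs of $D_K$ inside $B$. By Corollary \ref{cor_59}, $w(V_i)\ge|B|/3-6\sqrt\eps\,m$. Hence the at most $M$ paths of Lemma \ref{lem_cover} cover all but $19\sqrt\eps\,m$ vertices of $B$.

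Append these paths one after another to the current path, making the connections through $R_1,\dots,R_M$. (If $i=0$, start with one of them.) The result $P_{i+1}$ avoids $U_{i+1}$, $R_{M+1}$ and $R_{M+2}$, and both its end tuples lie in $K'$. Put $X_{i+1}=R_{M+1}$ and $X'_{i+1}=R_{M+2}$, and let $V_{i+1}$ consist of all other vertices outside $P_{i+1}$. Then $|X_{i+1}|,|X'_{i+1}|\le\eps m\le\eta^3m_{i+1}$, and
\[
|V_{i+1}\setminus U_{i+1}|\le2\eta^3m_i+\eps m+19\sqrt\eps\,m\le\eta m_{i+1}.
\]
This gives (a). Let $S_{i+1}$ be the set of tuples of $K'$ inside $U_{i+1}$. Its size is at least $0.62m_{i+1}^2-\eps m^2\ge0.6m_{i+1}^2$, and the rest of (b) follows from Lemma \ref{lem_connect}.

The construction fails with probability at most $o(1)+\sum_{i<s}3/m_i=o(1)$. So some outcome yields the required cycle.
\end{proof}

\section{Concluding Remarks}\label{sec_conc}

For $p$ much larger than $1/\log n$, the two parts of Theorem \ref{thm_main} do not match: we miss $O(\log n)$ vertices, while the construction forces only $\Omega(1/p)$. The logarithm comes from the union bounds in Lemma \ref{lem_typical} and Claim \ref{cl_vortex}. We expect that it can be removed, but we have not proved this.

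It would also be interesting to know whether, for $d\le k-2$, the error $\eps n$ in Theorem \ref{thm_degree} can always be replaced by $O(1/p+\log n)$. In the proof of Theorem \ref{thm_main} we passed from one scale to the next by using the fact that a single component contains most tuples, and we have no substitute for this in general.

\end{document}
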